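\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Def]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbf{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\newcommand\beps{\boldsymbol{\varepsilon}}
\newcommand\bth{\boldsymbol{\theta}}
\newcommand\bell{\boldsymbol{\ell}}
\newcommand\op[1]{\|#1\|_{\mathrm{op}}}
\newcommand\XY{\{\vec X_I:\vec Y_J\}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\artanh{artanh}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{Sharp tensorization of maximal correlations}
\author{Claude}
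\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\{X:Y\}$ for the maximal correlation of two random variables. Suppose that the conditional maximal correlation of $X_i$ and $Y_j$, given other coordinates, is at most $\eps_{ij}$. Peyre's `$N$ against $M$' theorem bounds $\{\vec X:\vec Y\}$ by the operator norm of $(\eps_{ij})$. That bound is not optimal, and it gives no information once the norm reaches $1$.

We first find the exact optimal bound, for every finite matrix, under the minimal hypothesis that Peyre's proof uses. We deduce that $\arcsin\{\vec X:\vec Y\}\leq\op{(\arcsin\eps_{ij})}$. This is informative up to the threshold $\pi/2$, which cannot be raised under that hypothesis.

We then show that under the hypothesis of the theorem as Peyre states it, there is no threshold at all: with $\ell_{ij}^2=-\log(1-\eps_{ij}^2)$, one has $1-\{\vec X:\vec Y\}^2\geq\exp(-\frac54\op{(\ell_{ij})}^2)$. The constant $\frac54$ cannot be replaced by any number below $1$. As an application we bound the spectral gap of the Glauber dynamics independently of the number of spins, with no smallness condition and no assumption on the geometry.
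\end{abstract}

\section*{Introduction}

\subsection*{Overview of the paper}

This paper strengthens the main theorem of Peyre's monograph~\cite{Peyre}. It is arranged as follows.
\begin{itemize}
\item Section~\ref{sMot} recalls that theorem, the later work closest to it, and two questions that it leaves open.
\item Section~\ref{sTwo} proves an inequality for one pair of variables. All our bounds come from iterating it.
\item Section~\ref{sMin} works under the minimal hypothesis. Theorem~\ref{tExact} gives the optimal bound, and Theorem~\ref{tArc} gives a bound in closed form.
\item Section~\ref{sFull} works under the full hypothesis. Theorem~\ref{tFull} removes the threshold for arbitrary index sets, and Theorem~\ref{tTanh} is a finer result on $\ZZ^n$.
\item Section~\ref{sOpt} examines how far Theorems~\ref{tArc} and~\ref{tFull} could be improved.
\item Section~\ref{sApp} applies Theorem~\ref{tFull} to spin systems.
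\end{itemize}

\subsection*{Conventions and notation}

\paragraph{Probability.}
Random variables take values in arbitrary measurable spaces, and $\vec X_S$ stands for $(X_i)_{i\in S}$. Let $\HH$ be a $\sigma$-algebra. The \emph{subjective} (or conditional) maximal correlation $\{X:Y\}_\HH$ of~\cite[\S\,3.1]{Peyre} is the least $\eps\geq0$ such that $|\EE[fg]|\leq\eps\|f\|\|g\|$ whenever $f\in L^2(\HH\vee\sigma(X))$ and $g\in L^2(\HH\vee\sigma(Y))$ satisfy $\EE[f|\HH]=\EE[g|\HH]=0$. For trivial $\HH$ this is the maximal correlation $\{X:Y\}$. By Pythagoras' theorem, $\{X:Y\}_\HH\leq\eps$ if and only if
\begin{equation}\label{eRes}
\|f-\EE[f|\HH,Y]\|^2\geq(1-\eps^2)\,\|f-\EE[f|\HH]\|^2\qquad\text{for all }f\in L^2(\HH\vee\sigma(X)).
\end{equation}
Functions of finitely many coordinates are dense in $L^2$. Hence $\XY$ is the supremum of $\{\vec X_{I'}:\vec Y_{J'}\}$ over finite $I'\subset I$ and $J'\subset J$.

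\paragraph{Matrices.}
The Euclidean and $L^2$ norms are written $\|\cdot\|$, and the corresponding operator norm, possibly infinite, is written $\op{\cdot}$. Inequalities between vectors are entrywise. To a matrix $\beps=(\eps_{ij})$ with entries in $[0,1]$ we attach the matrices $\bth$ and $\bell$ with entries
\[
\theta_{ij}=\arcsin\eps_{ij},\qquad \ell_{ij}=\sqrt{-\log(1-\eps_{ij}^2)}.
\]

\setcounter{section}{-1}
\section{Motivation}\label{sMot}

\subsection{Some known results}

\begin{Def}
Variables $(X_i)_{i\in I}$, $(Y_j)_{j\in J}$ satisfy the \emph{full hypothesis} for $\beps$ if
\begin{equation}\label{eHyp}
\{X_i:Y_j\}_{\sigma(\vec X_S,\vec Y_T)}\leq\eps_{ij}
\end{equation}
for all $i,j$ and all finite $S\subset I$, $T\subset J$. When $I=\{1,\dots,N\}$ and $J=\{1,\dots,M\}$, they satisfy the \emph{minimal hypothesis} if \eqref{eHyp} holds for all $i,j$ with $S=\{1,\dots,i-1\}$ and $T=\{1,\dots,j-1\}$.
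\end{Def}

Neither hypothesis bounds the correlations among the $X_i$ or among the $Y_j$.

For independent pairs $(X_i,Y_i)$, the theorem of Cs\'aki and Fischer gives $\{\vec X:\vec Y\}=\sup_i\{X_i:Y_i\}$; see also Witsenhausen~\cite{Wit}. Peyre extended it to dependent pairs.

\begin{Thm}[`$N$ against $M$' theorem, {\cite[\S\S\,3.3, 3.4]{Peyre}}]\label{tPeyre}
Under the full hypothesis, $\XY\leq\min(\op\beps,1)$. For finite index sets the minimal hypothesis suffices.
\end{Thm}

He obtained better bounds in two cases: $(1-\prod_i(1-\eps_{i1}^2))^{1/2}$ when $M=1$, and $\sin\min(\sum_z\arcsin\eps(z),\pi/2)$ when $\eps_{ij}=\eps(j-i)$ on $\ZZ^n$.

Related estimates have since appeared in the study of high-dimensional expanders. The case of a constant matrix in Theorem~\ref{tPeyre} is found in Gur, Lifshitz and Liu~\cite[Lemma~3.3]{GLL}. The closest recent result is due to Leake and Li~\cite{LL}, following Leake and Oveis Gharan~\cite{LO}. They bound the maximal correlation between blocks of spins in terms of a matrix $A$, whose entries control the correlation of two spins given all the others. Their bounds, like Theorem~\ref{tExact} below, are attained by Gaussian vectors. Their hypothesis uses fewer conditionings than the full hypothesis. On the other hand it constrains every pair of spins, including pairs within a block, and it requires $\op A<1$. Their theorem and ours therefore apply to different systems.

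\subsection{Two questions}

The first question is to find the best bound $\mathit{Opt}(\beps)$ on $\XY$ under the minimal hypothesis. This function is introduced in~\cite[\S\,3.5]{Peyre}, where it is shown to be equivalent to $\op\beps$ as $\beps\to0$. We shall compute it.

The second question, raised in~\cite[\S\S\,3.5, 3.6]{Peyre}, is whether the `phase transition' at $\op\beps=1$ is real. Peyre showed that it can be avoided for summable translation-invariant bounds on $\ZZ^n$, and stated an extension to transitive profinite group actions. His argument splits the lattice into sublattices, so it needs this symmetry. We shall see that under the minimal hypothesis the transition is real but occurs at $\op\bth=\pi/2$. Under the full hypothesis, the conditions $\op\beps<\infty$ and $\sup\eps_{ij}<1$ always force $\XY<1$.

\section{One pair of variables}\label{sTwo}

For $0\leq\eps<1$, consider the hyperbolic rotation
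\[
H(\eps)=\frac1{\sqrt{1-\eps^2}}\begin{pmatrix}1&\eps\\ \eps&1\end{pmatrix}.
\]

\begin{Lem}\label{lPair}
Suppose $\{X:Y\}_\HH\leq\eps<1$. For $f\in L^2$, put $F=\EE[f|\HH,X,Y]-\EE[f|\HH]$ and
\begin{align*}
a&=\|\EE[f|\HH,X]-\EE[f|\HH]\|,& a^*&=\|\EE[f|\HH,X,Y]-\EE[f|\HH,Y]\|,\\
b&=\|\EE[f|\HH,Y]-\EE[f|\HH]\|,& b^*&=\|\EE[f|\HH,X,Y]-\EE[f|\HH,X]\|.
\end{align*}
Then
\begin{gather}
\binom ab\leq H(\eps)\binom{a^*}{b^*},\label{ePair}\\
(1-\eps)\|F\|^2\leq(a^*)^2+(b^*)^2.\label{eTwoBlock}
\end{gather}
\end{Lem}

\begin{Rmk}
Inequality~\eqref{eTwoBlock} is the classical two-block Poincar\'e inequality. A weaker form of~\eqref{ePair}, with $1-\eps^2$ in place of its square root, occurs in Peyre's treatment of the spectral gap~\cite[\S\,4.2]{Peyre}. Since $H(\eps)$ has nonnegative entries, \eqref{ePair} can be iterated.
\end{Rmk}

\begin{proof}
The projections $\EE[F|\HH,X]$ and $\EE[F|\HH,Y]$ have norms $a$ and $b$, and lie at distances $b^*$ and $a^*$ from $F$. So there are $\alpha,\beta\in[0,\pi/2]$ with
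\[
(a,b^*)=\|F\|(\cos\alpha,\sin\alpha),\qquad(b,a^*)=\|F\|(\cos\beta,\sin\beta).
\]
We may assume $F\neq0$. Put $\theta=\arcsin\eps$. Then $\alpha+\beta\geq\pi/2-\theta$. This is clear if $ab=0$. Otherwise $\alpha$ and $\beta$ are the angles between $F$ and its two projections; these projections make an angle of at least $\pi/2-\theta$ by hypothesis, and we use the triangle inequality for angles.

It follows that $\cos(\alpha+\theta)\leq\sin\beta$, that is, $a\cos\theta-b^*\sin\theta\leq a^*$. This is the first row of~\eqref{ePair}, and the second is symmetric. Finally,
$\sin^2\alpha+\sin^2\beta=1-\cos(\alpha+\beta)\cos(\alpha-\beta)\geq1-\eps$.
\end{proof}

\section{Tensorization under the minimal hypothesis}\label{sMin}

\subsection{The exact `$N$ against $M$' bound}

Fix $\beps\in[0,1)^{N\times M}$.

\begin{Def}\label{dArray}
An \emph{array} consists of vectors $a^0,\dots,a^M\in\RR^N$ and $b^0,\dots,b^N\in\RR^M$. It is \emph{exact} if, at each cell $(i,j)\in\{1,\dots,N\}\times\{1,\dots,M\}$,
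\begin{equation}\label{eHyper}
\binom{a_i^{j-1}}{b_j^{i-1}}=H(\eps_{ij})\binom{a_i^j}{b_j^i}.
\end{equation}
An exact array is freely determined by $(a^M,b^N)$. Let $L$ be the linear map $(a^M,b^N)\mapsto(a^0,b^0)$, and let $K$ be its upper left $N\times N$ block, so that $a^0=Ka^M$ when $b^N=0$. We set
\[
R(\beps)=\sqrt{1-\op K^{-2}}.
\]
\end{Def}

Explicitly, $L=L_{11}L_{12}\cdots L_{NM}$ in lexicographic order, where $L_{ij}$ acts as $H(\eps_{ij})$ on the coordinates $(a_i,b_j)$ and fixes the others. Relation~\eqref{eHyper} is equivalent to an ordinary rotation:
\begin{equation}\label{eRot}
\binom{a_i^j}{b_j^{i-1}}=\begin{pmatrix}\cos\theta_{ij}&-\sin\theta_{ij}\\ \sin\theta_{ij}&\cos\theta_{ij}\end{pmatrix}\binom{a_i^{j-1}}{b_j^i}.
\end{equation}
So an exact array is also freely determined by $(a^0,b^N)$, and it satisfies
\begin{equation}\label{eCons}
\|a^0\|^2+\|b^N\|^2=\|a^M\|^2+\|b^0\|^2.
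\end{equation}
In particular $\op K\geq1$, and
\begin{equation}\label{eR}
R(\beps)=\max\big\{\|b^0\| : \text{exact arrays with }\|a^0\|=1,\ b^N=0\big\}.
\end{equation}

\begin{Thm}[Exact `$N$ against $M$' theorem]\label{tExact}
The minimal hypothesis implies $\XY\leq R(\beps)$. For every $\beps\in[0,1)^{N\times M}$, some Gaussian vector satisfies the minimal hypothesis and attains this bound. Thus $\mathit{Opt}(\beps)=R(\beps)$.
\end{Thm}

\begin{Rmk}
The use of martingale increments indexed by a grid comes from~\cite[\S\,3.3]{Peyre}. The network of rotations~\eqref{eRot} is the classical parametrization of a contraction by its Schur parameters~\cite{Con,Tseng}. The point of the theorem is that arbitrary nonlinear systems are dominated by the scalar network whose parameters are the $\eps_{ij}$ themselves.
\end{Rmk}

\begin{proof}
\emph{First step: the bound.} Let $f\in L^2(\vec X_I)$, and put
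\[
f_{ij}=\EE[f|X_1,\dots,X_i,Y_1,\dots,Y_j],\qquad a_i^j=\|f_{ij}-f_{i-1,j}\|,\qquad b_j^i=\|f_{ij}-f_{i,j-1}\|.
\]
Since $f_{Nj}=f$ for all $j$, we have $b^N=0$. Martingale increments are orthogonal, so $\|a^0\|^2=\Var f$ and $\|a^M\|=\|f-\EE[f|\vec Y_J]\|$. By Lemma~\ref{lPair}, relation~\eqref{eHyper} holds with $\leq$ in place of $=$. By descending induction on $i+j$, our array is dominated by the exact array with the same $(a^M,b^N)$. Hence $0\leq a^0\leq Ka^M$, and
\[
\Var f\leq\op K^2\,\|f-\EE[f|\vec Y_J]\|^2.
\]
The bound follows from~\eqref{eRes}.

\emph{Second step: equality.} Let $A_1^0,\dots,A_N^0,B_1^N,\dots,B_M^N$ be independent standard Gaussian variables. Extend them by~\eqref{eRot} to a random exact array $(A_i^j,B_j^i)$, and set $X_i=A_i^0$, $Y_j=B_j^0$.

In the grid $\{0,\dots,N\}\times\{0,\dots,M\}$, label the edge from $(i-1,j)$ to $(i,j)$ by $A_i^j$, and the edge from $(i,j-1)$ to $(i,j)$ by $B_j^i$. By~\eqref{eRot}, moving an increasing lattice path across one cell applies a rotation to two of its labels. The labels of the path from $(0,0)$ to $(N,M)$ through $(N,0)$ are orthonormal. Therefore the labels of every increasing path are orthonormal, and the span $E_{ij}$ of the labels of a path from $(0,0)$ to $(i,j)$ does not depend on the path.

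The variables $A_i^{j-1}$ and $B_j^{i-1}$ lie in the plane $E_{ij}\ominus E_{i-1,j-1}$. By~\eqref{eRot} their correlation is $\eps_{ij}<1$, so they span that plane. Thus $E_{ij}=E_{i,j-1}+E_{i-1,j}$, and by induction $E_{ij}$ is spanned by $X_1,\dots,X_i,Y_1,\dots,Y_j$. Let $\HH$ be generated by $E_{i-1,j-1}$. Then
\[
\HH\vee\sigma(X_i)=\HH\vee\sigma(A_i^{j-1}),\qquad\HH\vee\sigma(Y_j)=\HH\vee\sigma(B_j^{i-1}),
\]
and the pair $(A_i^{j-1},B_j^{i-1})$ is independent of $\HH$. The maximal correlation of two jointly Gaussian real variables is the absolute value of their correlation~\cite{Lan}. So $\{X_i:Y_j\}_\HH=\eps_{ij}$, and the minimal hypothesis holds.

Now take an array $(a,b)$ attaining~\eqref{eR}, and put $f=\sum_ia_i^0X_i$ and $g=\sum_jb_j^0Y_j$. The numbers $\EE[fA_i^j]$, $\EE[fB_j^i]$ form an exact array with the same $(a^0,b^N)$ as $(a,b)$, so the two arrays coincide. Hence $\EE[fg]=\|b^0\|^2$, while $\|f\|=1$ and $\|g\|=\|b^0\|$. This gives $\XY\geq\|b^0\|=R(\beps)$.
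\end{proof}

\subsection{A bound in closed form}

The quantity $R(\beps)$ depends on how the variables are ordered. The next bound does not.

\begin{Thm}[Arcsine theorem]\label{tArc}
Under the minimal hypothesis, or under the full hypothesis with arbitrary index sets,
\[
\arcsin\XY\leq\op\bth.
\]
\end{Thm}

\begin{Rmk}
Let $\eps_*=\sup\eps_{ij}$ and suppose $0<\op\beps\leq1$. Since $\eps_*\leq\op\beps$ and $t\mapsto(\arcsin t)/t$ is strictly increasing,
\[
\op\bth\leq\frac{\arcsin\eps_*}{\eps_*}\,\op\beps\leq\arcsin\op\beps.
\]
So Theorem~\ref{tArc} implies Theorem~\ref{tPeyre}. It is strictly better unless $\op\beps=\eps_*$, in which case no improvement is possible. It also contains Peyre's bound on $\ZZ^n$, since there $\op\bth=\sum_z\arcsin\eps(z)$.
\end{Rmk}

\begin{proof}
We may assume that $I$ and $J$ are finite. If some $\eps_{ij}=1$, then $\op\bth\geq\pi/2$ and there is nothing to prove. Otherwise write $R(\beps)=\sin\gamma$, where we may assume $0<\gamma<\pi/2$. By Theorem~\ref{tExact} it suffices to show $\gamma\leq\op\bth$.

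Since $K$ has nonnegative entries, its norm is attained at a vector $v\geq0$, which we normalize by $\|Kv\|=1$. Consider the exact array with $a^M=v$ and $b^N=0$. Then $\|v\|=\cos\gamma$, and
\[
x=a^0,\qquad y=b^0/\sin\gamma
\]
are unit vectors. By~\eqref{eHyper} all entries of the array are nonnegative, $a_i^j$ is nonincreasing in $j$, and $b_j^i$ is nonincreasing in $i$.

Fix a cell $(i,j)$. For $0\leq t\leq\theta_{ij}$, let $(a(t),b(t))$ be the image of $(a_i^{j-1},b_j^i)$ under the rotation of angle $t$, so that $a'=-b$ and $b'=a$. By~\eqref{eRot} this arc ends at $(a_i^j,b_j^{i-1})$. It therefore stays in the first quadrant, and along it $a\leq x_i$ and $b\leq y_j$. The Cauchy--Schwarz inequality in $\RR^2$ gives
\[
x_iy_j\geq b\sqrt{x_i^2-a^2}+a\sqrt{y_j^2-b^2}.
\]
Integrating in $t$, we get
\[
\theta_{ij}x_iy_j\geq\int_{a_i^j}^{a_i^{j-1}}\sqrt{x_i^2-s^2}\,ds+\int_{b_j^i}^{b_j^{i-1}}\sqrt{y_j^2-s^2}\,ds.
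\]
When we sum over the cells, the intervals of integration join up:
\begin{equation}\label{eSum}
\op\bth\geq\langle x,\bth y\rangle\geq\sum_i\int_{v_i}^{x_i}\sqrt{x_i^2-s^2}\,ds+\sum_j\int_0^{y_j\sin\gamma}\sqrt{y_j^2-s^2}\,ds.
\end{equation}
The second sum equals $\int_0^\gamma\cos^2t\,dt$. The first equals $\sum_{i:x_i>0}x_i^2\,G(v_i^2/x_i^2)$, where $G(r)=\int_{\sqrt r}^1\sqrt{1-s^2}\,ds$. The function $G$ is convex on $[0,1]$, because $G'(r)=-\frac12\sqrt{1/r-1}$ is increasing. By Jensen's inequality, and since $v_i=0$ whenever $x_i=0$, the first sum is at least
\[
G(\|v\|^2)=G(\cos^2\gamma)=\int_0^\gamma\sin^2t\,dt.
\]
So the right-hand side of~\eqref{eSum} is at least $\gamma$.
\end{proof}

\section{Tensorization under the full hypothesis}\label{sFull}

\subsection{Removing the phase transition}

The full hypothesis lets us change the order of the $X_i$ while the $Y_j$ are being revealed. We now use this freedom.

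\begin{Thm}[Tensorization without threshold]\label{tFull}
Let $I$ and $J$ be arbitrary sets. Under the full hypothesis,
\begin{equation}\label{eFull}
1-\XY^2\geq\exp\big(-C\op\bell^2\big)
\end{equation}
with $C=5/4$. One may also take $C=e^D$, where $D=\sup_j\sum_i\ell_{ij}^2$.
\end{Thm}

\begin{Rmk}\label{rSup}
Suppose $\eps_*=\sup\eps_{ij}\in(0,1)$. By convexity, $\ell_{ij}^2\leq-\eps_{ij}^2\,\eps_*^{-2}\log(1-\eps_*^2)$. Hence
\[
1-\XY^2\geq(1-\eps_*^2)^{5\op\beps^2/(4\eps_*^2)},
\]
which is positive whenever $\op\beps$ is finite.
\end{Rmk}

The proof follows a weighted sum of martingale increments, in which the variables are always ordered by increasing weight. Such a sum is a Choquet integral, also known as a Lov\'asz extension~\cite{Lov}.

\begin{Def}
Let $I$ be finite. A \emph{profile} is a function $\Phi$ on the subsets of $I$ that is nonincreasing for inclusion and satisfies $\Phi(I)=0$. For $x\in[0,\infty)^I$ we put
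\[
W_\Phi(x)=\int_0^\infty\Phi(\{i:x_i\leq u\})\,du.
\]
\end{Def}

The function $W_\Phi$ is continuous, nondecreasing in each coordinate and positively homogeneous of degree one, and $W_\Phi(1,\dots,1)=\Phi(\emptyset)$. Suppose that $x$ vanishes on $S$ and is nondecreasing along an enumeration $i_1,\dots,i_n$ of $I\setminus S$. With $S_r=S\cup\{i_1,\dots,i_r\}$, summation by parts gives
\begin{equation}\label{eLin}
W_\Phi(x)=\sum_{r=1}^nx_{i_r}\big(\Phi(S_{r-1})-\Phi(S_r)\big).
\end{equation}

The next lemma says by how much the weights must grow to make up for revealing one variable $Y_j$. Its proof is given after that of the theorem.

\begin{Lem}\label{lColumn}
Let $m_i>0$ for $i\in I$, and let $\eta=4/5$ or $0<\eta\leq\exp(-\sum_im_i)$. Let $\Phi\geq\Psi$ be profiles such that $b=\sqrt{\Phi-\Psi}$ satisfies, for all $S\subset I$ and $i\notin S$,
\begin{equation}\label{eStep}
b(S)\leq\sqrt{(e^{m_i}-1)\big(\Psi(S)-\Psi(S\cup\{i\})\big)}+e^{m_i/2}\,b(S\cup\{i\}).
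\end{equation}
If $\delta_i>0$ and $\sum_im_i/\delta_i\leq\eta$, then $W_\Phi(x)\leq W_\Psi\big((e^{\delta_i}x_i)_{i\in I}\big)$ for all $x\geq0$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{tFull}]
We may assume $\op\bell<\infty$, that $I$ is finite, and that $J=\{1,\dots,M\}$. By continuity we may also assume that all $\eps_{ij}$ are positive. Let $f\in L^2(\vec X_I)$, and define the profiles
\[
\Phi_j(S)=\big\|f-\EE[f|\vec X_S,Y_1,\dots,Y_j]\big\|^2,\qquad0\leq j\leq M.
\]
Apply Lemma~\ref{lPair} to $X_i$ and $Y_j$, with $\HH=\sigma(\vec X_S,Y_1,\dots,Y_{j-1})$. The second row of~\eqref{ePair} is exactly~\eqref{eStep} for $\Phi=\Phi_{j-1}$, $\Psi=\Phi_j$ and $m_i=\ell_{ij}^2$.

By the Perron--Frobenius theorem there is a vector $w$ with positive entries such that $\bell\bell^{\mathsf T}w=\op\bell^2w$. Put
\[
\delta_{ij}=C\,\ell_{ij}\,\frac{(\bell^{\mathsf T}w)_j}{w_i}.
\]
Then $\sum_i\ell_{ij}^2/\delta_{ij}=1/C$ for every $j$, and $\sum_j\delta_{ij}=C\op\bell^2$ for every $i$. Let $x_i^j=\exp(\sum_{k\leq j}\delta_{ik})$. Lemma~\ref{lColumn}, with $\eta=1/C$, gives $W_{\Phi_{j-1}}(x^{j-1})\leq W_{\Phi_j}(x^j)$. Both $x^0$ and $x^M$ are constant vectors, so
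\[
\Var f=W_{\Phi_0}(x^0)\leq W_{\Phi_M}(x^M)=e^{C\op\bell^2}\,\big\|f-\EE[f|\vec Y_J]\big\|^2.
\]
We conclude by~\eqref{eRes}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lColumn}]
We take a worst counterexample and deform it into a worse one.

\emph{First step: an extremal pair.} For vectors $0\leq x\leq y$, put
\[
Q(x,y)=\sum_{i:x_i>0}\frac{m_i}{\log(y_i/x_i)}\in[0,\infty],\qquad\Delta(x,y)=W_\Phi(x)-W_\Psi(y).
\]
It suffices to show that $Q\leq\eta$ implies $\Delta\leq0$. The functions $Q$ and $\Delta$ are homogeneous of degrees $0$ and $1$. Moreover $Q$ is lower semicontinuous: its $i$th term is continuous where $x_i>0$, and takes its least value $0$ where $x_i=0$. So
\[
\mathcal C=\{(x,y):0\leq x\leq y\leq(1,\dots,1),\ Q(x,y)\leq\eta\}
\]
is compact. Suppose for a contradiction that the maximum of $\Delta$ on $\mathcal C$ is positive, and let $(x,y)$ attain it.

Let $S=\{i:x_i=0\}$. Since $W_\Phi(x)>0$, we have $S\neq I$. Since $W_\Psi$ is nondecreasing, we may assume that $y$ also vanishes on $S$. For $i\notin S$ we now write
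\[
\delta_i=\log(y_i/x_i)\in(0,\infty),\qquad p_i=m_i/\delta_i,
\]
so that $\sum_{i\notin S}p_i\leq\eta$. We also write $g(\delta)=(e^\delta-1)/\delta$.

\emph{Second step: a numerical inequality.} Call an enumeration $i_1,\dots,i_n$ of $I\setminus S$ \emph{sorted} if $y$ is nondecreasing along it. Given such an enumeration, put $v_0=0$ and $v_r=m_{i_1}+\dots+m_{i_r}$. Define
\[
Z=\max_{\text{sorted enumerations}}\ \sum_{r=1}^n\frac{e^{v_r}-e^{v_{r-1}}}{\delta_{i_r}y_{i_r}}>0.
\]
We claim that
\begin{equation}\label{eZ}
\eta Z<\sum_{i\notin S}\frac{p_i\,g(\delta_i)}{y_i}.
\end{equation}
Indeed, for each sorted enumeration and each $1\leq k\leq n$,
\begin{equation}\label{eInit}
\eta\sum_{r\leq k}\frac{e^{v_r}-e^{v_{r-1}}}{\delta_{i_r}}<\sum_{r\leq k}p_{i_r}\,g(\delta_{i_r}).
\end{equation}
For $\eta=4/5$ this is Lemma~\ref{lNum} in the appendix. For $\eta\leq\exp(-\sum_im_i)$ it holds because $\eta(e^{v_r}-e^{v_{r-1}})\leq m_{i_r}$ and $g>1$. Multiply~\eqref{eInit} by $1/y_{i_k}-1/y_{i_{k+1}}\geq0$ if $k<n$, and by $1/y_{i_n}>0$ if $k=n$. Summing over $k$ gives~\eqref{eZ}.

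\emph{Third step: the deformation.} Keep the coordinates in $S$ at zero, and for $i\notin S$ set
\[
x_i(t)=x_i-t,\qquad y_i(t)=y_i-t\,(1+Z\delta_iy_i).
\]
For small $t>0$ we have $0<x_i(t)<y_i(t)<1$. The derivative of $\log(y_i(t)/x_i(t))$ at $t=0$ is
\[
\frac1{x_i}-\frac1{y_i}-Z\delta_i=\delta_i\Big(\frac{g(\delta_i)}{y_i}-Z\Big).
\]
Hence, by~\eqref{eZ},
\[
\frac d{dt}\Big|_{t=0}Q(x(t),y(t))=Z\sum_{i\notin S}p_i-\sum_{i\notin S}\frac{p_i\,g(\delta_i)}{y_i}<0.
\]
So $Q(x(t),y(t))\leq\eta$ for small $t>0$.

Next we check that $\Delta$ does not decrease. The $y_i(t)$ are finitely many affine functions, so there is one enumeration $i_1,\dots,i_n$ along which $y(t)$ is nondecreasing for all small $t\geq0$. In particular it is sorted. Put $V_r=\Psi(S_{r-1})-\Psi(S_r)\geq0$. By~\eqref{eLin}, applied to $x(t)$ and to $y(t)$, each in its own order,
\[
W_\Phi(x(t))=W_\Phi(x)-t\,\Phi(S),\qquad
W_\Psi(y(t))=W_\Psi(y)-t\,\Psi(S)-tZ\sum_r\delta_{i_r}y_{i_r}V_r.
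\]
Iterate~\eqref{eStep} along $S=S_0\subset\dots\subset S_n=I$ and use $b(I)=0$. With the Cauchy--Schwarz inequality and the definition of $Z$, this gives
\[
\Phi(S)-\Psi(S)\leq\Big(\sum_r\sqrt{(e^{v_r}-e^{v_{r-1}})V_r}\Big)^2\leq Z\sum_r\delta_{i_r}y_{i_r}V_r.
\]
Therefore $\Delta(x(t),y(t))\geq\Delta(x,y)>0$ for small $t>0$.

Finally, divide $(x(t),y(t))$ by $\max_iy_i(t)<1$. We obtain a point of $\mathcal C$ at which $\Delta$ exceeds its maximum, a contradiction.
\end{proof}

\begin{Rmk}\label{rSubj}
Suppose that~\eqref{eHyp} holds with a fixed $\sigma$-algebra $\HH$ added to every conditioning. Then~\eqref{eFull} holds for $\XY_\HH$. To see this, take $f\in L^2(\HH\vee\sigma(\vec X_I))$ and add $\HH$ to the conditioning in the definition of $\Phi_j$.
\end{Rmk}

\subsection{`$\ZZ^n$ against $\ZZ^n$' tensorization}

For translation-invariant bounds, a single well-chosen order already removes the threshold.

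\begin{Thm}\label{tTanh}
Let $I=J=\ZZ^n$, and assume the full hypothesis with $\eps_{ij}=\eps(j-i)<1$. Then
\[
\XY\leq\tanh\Big(\sum_{z\in\ZZ^n}\artanh\eps(z)\Big).
\]
\end{Thm}

\begin{Rmk}
The function $\arcsin\circ\tanh$ is concave on $[0,\infty)$ and vanishes at $0$, so it is subadditive. Hence this bound never exceeds Peyre's bound on $\ZZ^n$. Unlike that bound, it is below $1$ for every summable $\eps(\cdot)$.
\end{Rmk}

\begin{proof}
Let $U=\sum_z\artanh\eps(z)$, which we may assume finite. Restrict to finite sets of sites. List the sites $i$ in decreasing lexicographic order and the sites $j$ in increasing lexicographic order. Then $z=j-i$ increases strictly when we advance in either list. So the recursion~\eqref{eHyper} can be carried out by decreasing values of $z$, and cells with the same $z$ lie in distinct rows and distinct columns.

Thus $L$ is a product with one factor for each $z$, and this factor is a direct sum of copies of $H(\eps(z))$ and of an identity matrix. Since $\op{H(\eps)}=e^{\artanh\eps}$, we get $\op L\leq e^U$.

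Let $\Sigma(a,b)=(a,-b)$. By~\eqref{eCons}, $L^{\mathsf T}\Sigma L=\Sigma$, that is, $\Sigma L\Sigma=(L^{\mathsf T})^{-1}$. So the singular values $s$ of $L$ lie in $[e^{-U},e^U]$, and those of $\frac12(L+\Sigma L\Sigma)$ are the numbers $\frac12(s+s^{-1})\leq\cosh U$. The latter matrix has $K$ as a diagonal block. Hence $\op K\leq\cosh U$, and Theorem~\ref{tExact} gives the bound $\tanh U$.
\end{proof}

\section{Optimality}\label{sOpt}

Theorem~\ref{tExact} is optimal for every matrix. We now consider Theorems~\ref{tArc} and~\ref{tFull}. The following proposition is a version for finite sections of a statement in~\cite[\S\,3.5]{Peyre}, which is proved there for small $\eps(\cdot)$.

\begin{Pro}\label{pToep}
Let $\eps\colon\ZZ\to[0,1)$ have finite support, and suppose that $\gamma=\sum_z\arcsin\eps(z)\leq\pi/2$. Let $\beps_N=(\eps(j-i))_{1\leq i,j\leq N}$. Then $R(\beps_N)\to\sin\gamma$ as $N\to\infty$.
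\end{Pro}

\begin{proof}
Here $\op\bth\leq\gamma$, so $R(\beps_N)\leq\sin\gamma$ by Theorems~\ref{tExact} and~\ref{tArc}. Conversely, put $\Gamma(z)=\sum_{z'\leq z}\arcsin\eps(z')$. The array
\[
a_i^j=\cos\Gamma(j-i),\qquad b_j^i=\sin\Gamma(j-i-1)
\]
satisfies~\eqref{eRot}. It has $\|a^0\|^2=N+O(1)$, $\|b^0\|^2=N\sin^2\gamma+O(1)$ and $\|b^N\|=O(1)$. Pass to the exact array with the same $a^0$ and with $b^N=0$. By linearity and~\eqref{eCons}, this changes $b^0$ by $O(1)$ in norm. Now apply~\eqref{eR}.
\end{proof}

So Theorem~\ref{tArc} is the best bound in terms of $\op\bth$ under the minimal hypothesis, even for matrices with arbitrarily small entries. Taking $\gamma=\pi/2$ shows that Theorems~\ref{tFull} and~\ref{tTanh} fail under the minimal hypothesis.

\begin{Pro}\label{pErase}
For every matrix $\beps\in[0,1)^{1\times M}$, there are variables satisfying the full hypothesis with $1-\XY^2=\exp(-\op\bell^2)$.
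\end{Pro}

\begin{proof}
Let $X$ be a uniform random sign, and let $Y_j=\xi_jX$. Here the $\xi_j$ are Bernoulli variables of parameters $\eps_{1j}^2$, independent of each other and of $X$. Every centered function of $X$ is a multiple of $X$. Hence $\{X:Y_j\}^2=\Var\EE[X|Y_j]=\eps_{1j}^2$, and likewise
\[
\{X:\vec Y_J\}^2=1-\prod_j(1-\eps_{1j}^2)=1-\exp(-\op\bell^2).
\]
Conditioning on other $Y_k$ either determines $X$ or leaves the law of $(X,Y_j)$ unchanged. Conditioning on $X$ or on $Y_j$ makes their correlation zero. So the full hypothesis holds.
\end{proof}

\begin{Rmk}
The best universal constant in~\eqref{eFull} therefore lies in $[1,5/4]$. The choice $C=e^D$ is asymptotically optimal as $D\to0$, at every fixed value of $\op\bell$. We have not been able to decide whether $C=1$ is always admissible.
\end{Rmk}

\section{An application to spin systems}\label{sApp}

Let $(X_i)_{i\in V}$ be random variables. For $U\subset V$ and $f\in L^2(\vec X_V)$, put
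\[
\mathcal E_U(f)=\big\|f-\EE[f|\vec X_{V\setminus U}]\big\|^2.
\]
For finite $V$, the Glauber dynamics resamples each spin at rate $1$ from its conditional law. Its spectral gap is the largest $c$ such that $\sum_i\mathcal E_{\{i\}}(f)\geq c\Var f$ for all $f$.

\begin{Thm}\label{tGap}
Let $\beps$ be a symmetric $V\times V$ matrix with zero diagonal, such that $\{X_i:X_j\}_{\sigma(\vec X_S)}\leq\eps_{ij}$ for all $i\neq j$ and all finite $S\subset V$. Suppose $\lambda=\op\bell<\infty$.
\begin{itemize}
\item[(i)] For all disjoint $I,J\subset V$, we have $\{\vec X_I:\vec X_J\}^2\leq1-e^{-5\lambda^2/4}$.
\item[(ii)] If $V$ is finite, the spectral gap is at least $\exp(-\frac53\lambda^2-\sqrt5\,\lambda)$.
\end{itemize}
\end{Thm}

\begin{Rmk}
As in Remark~\ref{rSup}, $\lambda$ is bounded in terms of $\sup\eps_{ij}<1$ and $\sup_i\sum_j\eps_{ij}$ alone. So the theorem extends the results of~\cite[\S\S\,3.6, 4.2]{Peyre} on $\ZZ^n$ to any geometry, with explicit constants.

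When $\op\beps<1$, a connected system is known to have gap at least $1-\op\beps$; see~\cite[Theorem~1]{LL} and the references there. That bound is better than~(ii) for small norms, and the interest of~(ii) lies beyond its range. Spectral independence~\cite{ALO,CLV} also allows large norms, and does not require one matrix to serve for all conditionings. However, its general bound on the gap deteriorates with $|V|$, and the uniform bounds of~\cite{CLV} concern Gibbs measures on graphs of bounded degree.
\end{Rmk}

\begin{proof}
Point~(i) is Theorem~\ref{tFull} for the submatrix $\bell_{I\times J}$.

For~(ii) we combine the usual recursion on two blocks (see e.g.~\cite{Chen}) with the paving of nonnegative matrices due to Berman, Halpern, Kaftal and Weiss~\cite{BHKW}. By continuity, assume $\eps_{ij}>0$ for $i\neq j$. Put $\chi(\mu)=\frac53\mu^2+\sqrt5\,\mu$. We prove by induction on $|U|$ that
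\[
\op{\bell_{U\times U}}\leq\mu\quad\Longrightarrow\quad\mathcal E_U(f)\leq e^{\chi(\mu)}\sum_{i\in U}\mathcal E_{\{i\}}(f).
\]
The case $U=V$ is the assertion, and the case $|U|=1$ is trivial.

Let $|U|\geq2$, and let $w$ be a Perron vector of $\bell_{U\times U}$, with positive entries. Choose a partition $U=A\cup B$ that maximizes $\sum_{i\in A,j\in B}w_i\ell_{ij}w_j$. Both parts are nonempty. Moving a site $i\in A$ to $B$ cannot increase this sum, so
\[
\sum_{j\in A}\ell_{ij}w_j\leq\frac12\sum_{j\in U}\ell_{ij}w_j\leq\frac\mu2\,w_i.
\]
By the Schur test, $\op{\bell_{A\times A}}\leq\mu/2$. The same holds for $B$.

Put $d=\frac{\sqrt5}2\mu$, $\rho=(1-e^{-d^2})^{1/2}$ and $\HH=\sigma(\vec X_{V\setminus U})$. By Remark~\ref{rSubj}, $\{\vec X_A:\vec X_B\}_\HH\leq\rho$. Since $\rho\leq d$, we have $(1-\rho)^{-1}=e^{d^2}(1+\rho)\leq e^{d^2+d}$. So~\eqref{eTwoBlock} gives
\[
\mathcal E_U(f)\leq e^{d^2+d}\big(\mathcal E_A(f)+\mathcal E_B(f)\big).
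\]
As $d^2+d+\chi(\mu/2)=\chi(\mu)$, the induction hypothesis for $A$ and $B$ completes the proof.
\end{proof}

\section{Appendix: An inequality for exponential sums}

\begin{Lem}\label{lNum}
Let $\eta=4/5$, and let $m_r,\delta_r>0$ for $1\leq r\leq k$, with $\sum_rm_r/\delta_r\leq\eta$. Put $v_r=m_1+\dots+m_r$, $v_0=0$ and $g(\delta)=(e^\delta-1)/\delta$. Then
\[
\eta\sum_{r=1}^k\frac{e^{v_r}-e^{v_{r-1}}}{\delta_r}<\sum_{r=1}^k\frac{m_r}{\delta_r}\,g(\delta_r).
\]
\end{Lem}

\begin{proof}
Let $P=\sum_rm_r/\delta_r$. Cut $[0,P]$ into consecutive intervals of lengths $m_r/\delta_r$, let $\delta(s)=\delta_r$ on the $r$th interval, and put $v(s)=\int_0^s\delta$. The inequality to be proved reads
\[
\eta\int_0^Pe^{v(s)}\,ds<\int_0^Pg(\delta(s))\,ds.
\]
For $n\geq1$, H\"older's inequality gives $v(s)^n\leq s^{n-1}\int_0^P\delta^n$, and so $\int_0^Pv^n\leq\frac{\eta^n}n\int_0^P\delta^n$. Expanding in power series, we find
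\[
\int_0^Pg(\delta(s))\,ds-\eta\int_0^Pe^{v(s)}\,ds\geq\int_0^P\psi(\delta(s))\,ds,
\]
where
\[
\psi(\delta)=1-\eta+\sum_{n\geq1}\Big(\frac1{n+1}-\frac{\eta^{n+1}}n\Big)\frac{\delta^n}{n!}.
\]
For $n\geq3$ the coefficients are positive, since $\eta^{n+1}<\frac12<\frac n{n+1}$. Hence, for $\delta\geq0$,
\[
\psi(\delta)\geq\frac15-\frac7{50}\,\delta+\frac{29}{750}\,\delta^2.
\]
This quadratic is positive, because its discriminant $\frac{49}{2500}-\frac{58}{1875}$ is negative.
\end{proof}

\end{document}
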